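\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\bn}{{\mathbb B_N}}
\newcommand{\sn}{{\mathbb S_N}}
\newcommand{\cn}{\mathbb C^N}
\newcommand{\R}{\mathcal R}
\usepackage{hyperref}

\begin{document}

\title[Mean Besov-Lipschitz spaces and the Schwarz lemma]
{Mean Besov-Lipschitz spaces on the unit ball and the Schwarz lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jevti\'c and Pavlovi\'c described the holomorphic Besov-Lipschitz spaces
on the unit ball of $\cn$ by differences of arbitrary order, formed with
rotations, unitary maps or linear contractions. We give a short proof of
their theorem, for the whole range of parameters. It rests on one
application of the Schwarz lemma and on two identities that are checked
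on homogeneous polynomials. The resulting estimates do not depend on the
dimension.
\end{abstract}

\maketitle

\section{Introduction and main results}

Write $H(\bn)$ for the holomorphic functions on the open unit ball
$\bn\subset\cn$, and $\sigma$ for the rotation-invariant probability
measure on the sphere $\sn$. For $f\in H(\bn)$ and $0<r<1$ put
\[
M_p(r,f)=\|f(r\,\cdot)\|_{L^p(\sigma)},\qquad
\|f\|_p=\sup_{0<r<1}M_p(r,f).
\]
The functions with $\|f\|_p<\infty$ form the Hardy space $H^p$.

\emph{Convention}. Throughout, $1\le p,q\le\infty$ and $\alpha>0$, while
$m,n,s$ are positive integers. When $q=\infty$, an expression
$(\int\varphi^q\,d\mu)^{1/q}$ stands for the supremum of $\varphi$ over
the interval of integration.

\subsection{Besov-Lipschitz spaces}
If $f=\sum_{k\ge0}f_k$ is the expansion of $f\in H(\bn)$ into homogeneous
polynomials, its radial derivative is $\R f=\sum_{k\ge1}kf_k$. The space
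$\Lambda^{p,q}_\alpha$ is defined by the condition
\begin{equation}\label{def}
\left(\int_0^1\bigl[(1-r)^{s-\alpha}M_p(r,\R^sf)\bigr]^q\,
\frac{dr}{1-r}\right)^{1/q}<\infty,
\end{equation}
with $s=\lfloor\alpha\rfloor+1$. (In \cite{JP} the integral is written
with $1-r^2$ for $1-r$ and with a factor $2Nr^{2N-1}$, which does not
affect its finiteness.)

\subsection{Mean Besov-Lipschitz spaces}
Let $\mathcal L$ be the set of complex-linear maps $U$ of $\cn$ with
operator norm $\|U\|\le1$, and let $\mathcal U\subset\mathcal L$ be the
unitary group. Put $\Delta_Uf=f\circ U-f$ for $U\in\mathcal L$, and
abbreviate $\Delta_{e^{it}I}$ to $\Delta_t$. The $n$-th powers of these
operators give three moduli of continuity:
\begin{gather*}
\omega_n^-(\delta,f)_p=\sup_{|t|<\delta}\|\Delta_t^nf\|_p,\qquad
\omega_n(\delta,f)_p=\sup_{U\in\mathcal U,\ \|U-I\|<\delta}
\|\Delta_U^nf\|_p,\\
\omega_n^+(\delta,f)_p=\sup_{U\in\mathcal L,\ \|U-I\|<\delta}
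\|\Delta_U^nf\|_p.
\end{gather*}
Our purpose is to give a simple proof of the following theorem of
Jevti\'c and Pavlovi\'c \cite[Theorems 1.2 and 1.3]{JP}.

\begin{thm}\label{main}
The space $\Lambda^{p,q}_\alpha$ is contained in $H^p$. If $f\in H^p$ and
$0<\alpha<n$, then each of the conditions below implies the others:
\begin{itemize}
\item[$(\R)$] $f\in\Lambda^{p,q}_\alpha$;
\item[$(\Delta)$] $\displaystyle\Bigl(\int_0^1
 \bigl[t^{-\alpha}\|\Delta_t^nf\|_p\bigr]^q\,\frac{dt}t\Bigr)^{1/q}<\infty$;
\item[$(\omega^-)$] $\displaystyle\Bigl(\int_0^1
 \bigl[t^{-\alpha}\omega_n^-(t,f)_p\bigr]^q\,\frac{dt}t\Bigr)^{1/q}<\infty$;
\item[$(\omega)$] $\displaystyle\Bigl(\int_0^1
 \bigl[t^{-\alpha}\omega_n(t,f)_p\bigr]^q\,\frac{dt}t\Bigr)^{1/q}<\infty$;
\item[$(\omega^+)$] $\displaystyle\Bigl(\int_0^1
 \bigl[t^{-\alpha}\omega_n^+(t,f)_p\bigr]^q\,\frac{dt}t\Bigr)^{1/q}<\infty$.
\end{itemize}
\end{thm}

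For $N=1$ results of this kind go back to Hardy and Littlewood \cite{HL}
and Zygmund \cite{Z}; differences of arbitrary order were treated by
Oswald \cite{O} and Pavlovi\'c \cite{P}. On the ball, the unitary moduli
of orders one and two were studied by Kwon, Cho and Koo
\cite{KKC,KCK1,KCK2} and by Cho and Zhu \cite{CZ}.

The only earlier proof of the full statement known to us is that of
\cite{JP}. It uses a smooth dyadic decomposition of mixed-norm spaces to
change the order of the derivative and to get the inclusion in $H^p$. It
obtains $(\Delta)\Rightarrow(\R)$ from the complex maximal theorem and an
absorption argument, and $(\R)\Rightarrow(\omega^+)$ from a
non-tangential maximal estimate and the Ahern--Schneider inequality
between the gradient and the radial derivative. None of these tools is
needed here. We deduce Theorem \ref{main} from the next theorem, in which
the orders $n$ and $s$ are unrelated.

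\begin{thm}\label{est}
Let $f\in H(\bn)$ and $G(y)=y^sM_p(e^{-y},\R^sf)$. There is a constant
$C$, depending only on $n$ and $s$, such that for all $\delta,y>0$
\begin{align}
\|f-f(0)\|_p&\le C\int_0^\infty G(u)\,\frac{du}u,\label{e0}\\
\omega_n^+(\delta,f)_p&\le C\int_0^\infty
 G(\delta u)\min(1,u^{-n})\,\frac{du}u,\label{e1}\\
G(y)&\le C\int_0^\infty\|\Delta_{yu}^nf\|_p\,
 \frac{du}{(1+u)^{s+1}}.\label{e2}
\end{align}
\end{thm}

Both theorems are proved in Section 3, after two lemmas in Section 2.
The general plan is the classical one for Besov spaces attached to a
semigroup; see Taibleson \cite{T}, Butzer and Berens \cite{BB}, and, for a
recent account, Batty and Chen \cite{BC}. The identities of Lemma
\ref{rep} are reproducing formulas of Calder\'on's type \cite{C}. The
first is standard, and the second adapts Marchaud's idea \cite{M} of
integrating $n$-th differences with respect to the step. Lemma
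\ref{contr} is folklore. The saving comes from the choice of the second
identity, and from applying the Schwarz lemma to $f\circ U$ as a function
of the matrix $U$.

\section{Linear contractions and dilations}

For $y>0$ let $T_yf(z)=f(e^{-y}z)$, so that $T_xT_y=T_{x+y}$. The
operators $\R$ and $T_y$ multiply $f_k$ by $k$ and $e^{-ky}$,
respectively, and $f_k\circ U$ is again homogeneous of degree $k$. Hence
$\R$, $T_y$ and $\Delta_U$ commute on $H(\bn)$, for each
$U\in\mathcal L$.

\begin{lem}\label{contr}
If $f\in H(\bn)$ and $U\in\mathcal L$, then
$M_p(r,f\circ U)\le M_p(r,f)$ for $0<r<1$.
\end{lem}

\begin{proof}
For $p=\infty$ this is the maximum principle, so let $p<\infty$. Unitary
maps give equality. By the singular value decomposition, $U$ is a product
of unitary maps and maps $\operatorname{diag}(d,1,\dots,1)$ with
$0\le d\le1$, so it suffices to treat the latter. The function
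\[
v(\lambda)=\int_\sn|f(\lambda r\zeta_1,r\zeta_2,\dots,r\zeta_N)|^p\,
d\sigma(\zeta),\qquad|\lambda|<1/r,
\]
is subharmonic and equals $M_p^p(r,f)$ on the circle $|\lambda|=1$.
Therefore $v(d)\le M_p^p(r,f)$.
\end{proof}

In particular $M_p(r,f)$ increases with $r$, and
\begin{equation}\label{triv}
\|T_yf\|_p=M_p(e^{-y},f)\le\|f\|_p,\qquad
\|\Delta_Uf\|_p\le2\|f\|_p.
\end{equation}

\begin{lem}\label{key}
Let $g\in H^p$ and $y,\delta>0$, and let $U\in\mathcal L$ satisfy
$\|U-I\|\le\delta$. Then
\begin{align}
\|\Delta_U^mT_yg\|_p&\le(2m)^m\min(1,\delta/y)^m\,\|g\|_p,\label{k1}\\
\|\R^mT_yg\|_p&\le(2m)^my^{-m}\,\|g\|_p.\label{k2}
\end{align}
\end{lem}

\begin{proof}
Since $\Delta_U^mT_y=(\Delta_UT_{y/m})^m$ and $\R^mT_y=(\R T_{y/m})^m$,
we may take $m=1$. For $\delta\ge y$, \eqref{k1} follows from
\eqref{triv}. For $\delta<y$, put
\[
A_\lambda=e^{-y}\bigl(I+\lambda(U-I)\bigr),\qquad
F(\lambda)=g\circ A_\lambda-g\circ A_0,\qquad|\lambda|<y/\delta.
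\]
Here $\|A_\lambda\|\le e^{-y}(1+y)<1$. Thus $g(A_\lambda z)$ is bounded
and holomorphic in $(\lambda,z)$, $z\in\bn$, and so $F$ is holomorphic
with values in $H^\infty\subset H^p$. We have $F(0)=0$, and
$\|F(\lambda)\|_p\le2\|g\|_p$ by Lemma \ref{contr}. The Schwarz lemma,
applied to $\ell\circ F$ for each functional $\ell$ of norm one on $H^p$,
gives
\[
\|\Delta_UT_yg\|_p=\|F(1)\|_p\le2(\delta/y)\|g\|_p,
\]
which is \eqref{k1}. Now take $U=e^{i\delta}I$, divide by $\delta$, and
let $\delta\to0$. Since $\delta^{-1}\Delta_\delta T_yg\to i\R T_yg$
uniformly on $\bn$, we get \eqref{k2}.
\end{proof}

\section{Moduli of continuity and radial derivatives}

We first recover a function from its derivative and from its
differences, and then prove Theorems \ref{est} and \ref{main}.

\begin{lem}\label{rep}
There are nonzero constants $a_s$ and $b_n$ such that, for $f\in H(\bn)$
and at every point of $\bn$,
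\begin{align}
a_s\,(f-f(0))&=\int_0^\infty y^{s-1}\,T_{2y}\R^sf\,dy,\label{r1}\\
b_n\,(f-f(0))&=\int_0^\infty\R\,T_t\,\Delta_t^nf\,dt.\label{r2}
\end{align}
\end{lem}

\begin{proof}
Both integrands vanish when $f$ is constant. For $k\ge1$ the right-hand
sides multiply $f_k$ by
\[
a_s=\int_0^\infty k^sy^{s-1}e^{-2ky}\,dy,\qquad
b_n=\int_0^\infty ke^{-kt}(e^{ikt}-1)^n\,dt.
\]
By scaling, these integrals do not depend on $k$, and neither do the
integrals of the absolute values. As $\sum_k|f_k(z)|<\infty$ for
$z\in\bn$, we may integrate term by term, and the identities follow.
Clearly $a_s>0$. Integration by parts gives $b_n=in(b_n+b_{n-1})$, with
$b_0=1$, so
\[
b_n=\prod_{j=1}^n\frac{ij}{1-ij}\ne0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{est}]
Put $g_y=y^sT_y\R^sf$, so that $\|g_y\|_p=G(y)$ and $g_y(0)=0$. We shall
take norms under the integral sign; this is Minkowski's inequality on
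each sphere $|z|=r$. Identity \eqref{r1} gives
\[
a_s\,(f-f(0))=\int_0^\infty T_yg_y\,\frac{dy}y,
\qquad\text{and hence}\qquad
a_s\,\Delta_U^nf=\int_0^\infty\Delta_U^nT_yg_y\,\frac{dy}y.
\]
The first equality and \eqref{triv} prove \eqref{e0}. The second and
\eqref{k1} show that
\[
a_s\,\omega_n^+(\delta,f)_p\le(2n)^n\int_0^\infty
\min(1,\delta/y)^n\,G(y)\,\frac{dy}y,
\]
and the substitution $y=\delta u$ gives \eqref{e1}.

Next, \eqref{r2} with $g_y$ in place of $f$ reads
\[
b_n\,g_y=y^s\int_0^\infty\R^{s+1}T_{y+t}\,\Delta_t^nf\,dt.
\]
By \eqref{k2},
\[
|b_n|\,G(y)\le(2s+2)^{s+1}\int_0^\infty
\frac{y^s\,\|\Delta_t^nf\|_p}{(y+t)^{s+1}}\,dt,
\]
and the substitution $t=yu$ gives \eqref{e2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For measurable $\varphi\ge0$ on $(0,\infty)$ let
\[
[\varphi]=\Bigl(\int_0^\infty\bigl(t^{-\alpha}\varphi(t)\bigr)^q\,
\frac{dt}t\Bigr)^{1/q},
\]
and note that $[\varphi(u\,\cdot)]=u^\alpha[\varphi]$ for $u>0$. Let
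$f\in H(\bn)$, and form $G$ with $s=\lfloor\alpha\rfloor+1$. Since
$\R^sf(0)=0$, we have $G(y)=\mathcal O(y^se^{-y})$ as $y\to\infty$. Also,
$1-e^{-y}$ is comparable to $y$ for $0<y<1$. The substitution $r=e^{-y}$
therefore shows that \eqref{def} holds if and only if $[G]<\infty$. In
that case $\int_0^1G(y)\,dy/y<\infty$ by H\"older's inequality, because
$\alpha>0$, and so $f\in H^p$ by \eqref{e0}. This proves the inclusion.

Now let $f\in H^p$ and $D(t)=\|\Delta_t^nf\|_p$, and denote the three
moduli of $f$ by $\omega^-,\omega,\omega^+$. The function
$D(t)=\sup_rM_p(r,\Delta_t^nf)$ is lower semicontinuous, so
$D\le\omega^-$. Together with $|e^{it}-1|\le|t|$ and \eqref{triv}, this
gives
\begin{equation}\label{chain}
D\le\omega^-\le\omega\le\omega^+\le2^n\|f\|_p.
\end{equation}
As these four functions are bounded, the conditions $(\Delta)$,
$(\omega^-)$, $(\omega)$, $(\omega^+)$ say precisely that $[D]$,
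$[\omega^-]$, $[\omega]$, $[\omega^+]$, respectively, are finite.
Finally, Minkowski's inequality applied to \eqref{e1} and \eqref{e2}
yields
\[
[\omega^+]\le C\,[G]\int_0^\infty u^{\alpha-1}\min(1,u^{-n})\,du,
\qquad
[G]\le C\,[D]\int_0^\infty\frac{u^\alpha\,du}{(1+u)^{s+1}}.
\]
The first integral converges because $0<\alpha<n$, and the second because
$0<\alpha<s$. In view of \eqref{chain}, the five quantities $[G]$, $[D]$,
$[\omega^-]$, $[\omega]$, $[\omega^+]$ are comparable, and the theorem
follows.
\end{proof}

\section{Remarks}

\begin{rem}
The only property of the integer $s$ used in the last proof is
$s>\alpha$. Since $D$ does not involve $s$, we have also reproved the
known fact that all integers $s>\alpha$ in \eqref{def} define the same
space. The constants comparing the five quantities depend only on $n$,
$s$ and $\alpha$, and not on $N$, $p$ or $q$.
\end{rem}

\begin{rem}
A separate result of Jevti\'c and Pavlovi\'c \cite[Theorem 1.4]{JP}
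concerns the limiting case $\alpha=n$, which lies outside Theorem
\ref{main}: for $f\in H^p$, one has $\R^nf\in H^p$ exactly when
$\omega_n^+(\delta,f)_p=\mathcal O(\delta^n)$. We do not reprove it. When
$\R^nf\in H^p$, inequality \eqref{e1} gives this bound only with an extra
factor $\log(2/\delta)$.
\end{rem}

\end{document}
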